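# Sharp stability thresholds for optical solitons in the near $\mathcal{PT}$-symmetric Rosen-Morse potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove necessary and sufficient conditions for the stability of the exact soliton of the complex Ginzburg-Landau (CGL) equation with a near parity-time ($\mathcal{PT}$) symmetric Rosen-Morse potential. For the even potential, two explicit inequalities give the complete stability diagram, for every amplitude and both signs of the nonlinearity. For the asymmetric potential with strong enough nonlinear loss, the soliton is stable exactly when the asymmetry is below an explicit threshold. The conclusions hold for the nonlinear evolution. A closed-form test settles the self-focusing examples on which earlier numerical studies disagree.

## I. Introduction

Complex potentials with $\mathcal{PT}$ symmetry can have real spectra [1], and in optics they describe waveguides with balanced gain and loss [2]. Exact solitons of the nonlinear Schrödinger (NLS) equation are known for several of them, including the Scarf II [3] and Rosen-Morse [4] potentials. Midya and Roychoudhury [4] found the Rosen-Morse solitons unstable and attributed this to the gain that survives at infinity.

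Spectral filtering and nonlinear loss turn the NLS equation into a CGL equation. Chen, Yan and Liu [5] introduced near $\mathcal{PT}$-symmetric Scarf II potentials in this setting. Hari, Manikandan and Sankaranarayanan [6] did the same for the Rosen-Morse potential and reported stable solitons at sample parameter values. Their later study [7] reverses the verdict on two of these samples and describes the stable parameter regions as isolated. All of these stability results are numerical. Related tools for CGL pulses include perturbation theory near the NLS limit [8] and numerically evaluated Birman-Schwinger determinants [9]. We know of no previous stability proof for the solitons of Refs. [5–7].

Here we obtain the stability boundaries analytically, without assuming weak dissipation or small amplitude. Section III gives the complete diagram for the even potential. Its main step is a resolvent inequality, derived from Kaup's solutions of the linearized NLS equation [10], which excludes oscillatory instabilities. Section IV treats the asymmetric potential through an energy balance.

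## II. Model of the optical system

The field obeys
$$i\Psi_z+(\alpha_1+i\alpha_2)\Psi_{xx}+(V+iW)\Psi+\sigma(\beta_1+i\beta_2)|\Psi|^2\Psi=0,\qquad x\in\mathbb R, \tag{1}$$
with $\alpha_1>0$ and $\sigma=\pm1$. Put $S=\operatorname{sech}x$, $T=\tanh x$ and $k=b/\alpha_1$. The potential is
$$V=(2\alpha_1-g)S^2-2\alpha_2kT+\alpha_1k^2,\qquad W=2bT+\Big(2\alpha_2-g\frac{\beta_2}{\beta_1}\Big)S^2+\alpha_2(k^2-1),$$
where $g$ is any real number with $\sigma g/\beta_1>0$. The self-focusing potential of Refs. [6,7] has $g=a(a+1)+2\alpha_1$ with $a>0$. The self-defocusing potential of Ref. [7] has the opposite $g$. For $b=0$ we also obtain the even member of the family in Ref. [5].

Define
$$\gamma=-\alpha_2,\qquad D=\gamma+i\alpha_1,\qquad N=N_r+iN_i=g\Big(\frac{\beta_2}{\beta_1}-i\Big),\qquad m=\operatorname{Re}\frac ND .$$
The substitution $\Psi=\sqrt{g/(\sigma\beta_1)}\,e^{i\alpha_1z+ikx}U$ gives
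$$U_z=-D(H-2ikB)U-N(|U|^2-S^2)U, \tag{2}$$
where $B=\partial_x+T$ and $H=B^*B=-\partial_x^2+1-2S^2$. Since $BS=0$, the function $U=S$ is a solution. This is the exact soliton.

We use two standard facts about Pöschl-Teller operators [11].

* The spectrum of $H$ is $\{0\}\cup[1,\infty)$, and its kernel is spanned by $S$.
* The operator $H+cS^2$ has a kernel only for $c=2-j(j+1)$, $j=1,2,\dots$. On odd functions $H\ge4S^2$, with equality for $ST$.

Norms and inner products are those of $L^2(\mathbb R)$, linear in the first argument.

## III. Stationary soliton and linear stability analysis

### A. Background spectrum and nonlinear evolution

Linearizing Eq. (2) at $S$ gives the real-linear operator
$$\mathcal Lw=-D(H-2ikB)w-2NS^2\operatorname{Re}w,\qquad \mathcal L(iS)=0 .$$
Its spectrum means that of the complexified system for $(\operatorname{Re}w,\operatorname{Im}w)$. We call the soliton

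* *stable* if $0$ is an algebraically simple eigenvalue and the rest of the spectrum lies in $\operatorname{Re}\lambda\le-\delta$ for some $\delta>0$;
* *unstable* if the spectrum meets $\operatorname{Re}\lambda>0$;
* *marginal* otherwise.

Conjugation by $e^{ikx}$ turns $\mathcal L$ into $-D(-\partial_x^2+1-k^2-2ikT)$ plus relatively compact terms. Wave packets escaping to $\pm\infty$ show that the spectrum contains the curves $\lambda=-D(\xi^2+1-k^2\mp2ik)$, $\xi\in\mathbb R$. Hence the soliton is unstable if $\gamma<0$, and also if $\gamma=0$ and $b\neq0$.

For $\gamma\ge0$ the largest real part on these curves is $-\Gamma$, where
$$\Gamma=\gamma(1-k^2)-2|b| .$$
The numerical range of $-D(-\partial_x^2+1-k^2-2ikT)$ lies in $\operatorname{Re}\lambda\le-\Gamma$. So the spectrum to the right of this line consists of isolated eigenvalues of finite multiplicity.

From now on $\gamma>0$ unless stated otherwise. Then $\Gamma>0$ is equivalent to
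$$|b|<b_*:=\frac{\alpha_1}{\gamma}\Big(\sqrt{\alpha_1^2+\gamma^2}-\alpha_1\Big). \tag{3}$$
Condition (3) is necessary for stability, and $|b|>b_*$ implies instability. Since $-\mathcal L$ is sectorial and depends continuously on the parameters as a map $H^2\to L^2$, stability and instability are both open conditions.

**Proposition 1.** *If the soliton is stable, every solution of Eq. (2) starting close enough to $S$ in $H^1$ converges exponentially in $H^1$ to $e^{i\theta_\infty}S$ for some $\theta_\infty$. If it is unstable, the orbit $\{e^{i\theta}S\}$ is Lyapunov unstable in $H^1$.*

*Proof.* Let $\mathcal X=\{w:\operatorname{Im}\langle w,S\rangle=0\}$, and let $\Pi$ be the real-orthogonal projection onto $\mathcal X$. Since $\mathcal L(iS)=0$, the spectrum of $\Pi\mathcal L$ on $\mathcal X$ is that of $\mathcal L$, with the multiplicity of $0$ reduced by one.

Near the orbit write $U=e^{i\theta}(S+w)$ with $w\in\mathcal X$. Then
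$$w_z=\mathcal Lw+R(w)-i\theta_z(S+w),\qquad \theta_z=\frac{\operatorname{Im}\langle\mathcal Lw+R(w),S\rangle}{2+\langle w,S\rangle},$$
where $R$ collects the quadratic and cubic terms. After integration by parts, $\theta_z$ is a smooth function of $w\in H^1$ of size $O(\|w\|_{H^1})$. Thus $w_z=\Pi\mathcal Lw+\tilde R(w)$, where $\tilde R:H^1\to L^2$ is smooth near $0$ and of size $O(\|w\|_{H^1}^2)$.

For such a sectorial equation, $0$ is exponentially stable if the linear spectrum lies in $\operatorname{Re}\lambda\le-\delta$, and unstable if that spectrum meets $\operatorname{Re}\lambda>0$ [12, Sec. 5.1]. In the first case $\theta_z$ decays exponentially, so $\theta$ converges. ∎

### B. Complete stability diagram for the even potential

**Theorem 1.** *Let $b=0$. The soliton is stable if and only if*
$$N_r>0\quad\text{and}\quad m>-2. \tag{4}$$
*If $N_r<0$ or $m<-2$, then $\mathcal L$ has a positive real eigenvalue. The remaining cases are marginal.*

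By openness, each stable or unstable case keeps its type for small $|b|$. A homogeneous CGL state requires the Benjamin-Feir-Newell condition $m\geq0$ [13]. The range $-2<m<0$, where that condition fails, needs the following inequality.

**Lemma 1.** *If $r$ is even, $r/S\in L^2$ and $\operatorname{Re}\lambda>0$, then*
$$4\operatorname{Re}\langle H(H^2+\lambda^2)^{-1}r,r\rangle\le\|r/S\|^2 . \tag{5}$$

*Proof.* Put $E=i\lambda$ and $R_E=(H-E)^{-1}$. On even functions define
$$K(E)=4SH(H^2-E^2)^{-1}S=2S(R_E+R_{-E})S .$$
We must show that $\operatorname{Re}K(E)\le1$ for $\operatorname{Im}E>0$.

Write $E=1+\xi^2$ with $\operatorname{Im}\xi\ge0$. On the half-line the kernel of $R_E$ is
$$\frac{i\,u_0(x_<)\,u_\infty(x_>)}{\xi E},\qquad u_0=\xi\cos\xi x-T\sin\xi x,\qquad u_\infty=(\xi+iT)e^{i\xi x}. \tag{6}$$
Its modulus is at most $(1+x_<)(1+|\xi|)/|E|$. At $E=0$ the poles of $R_E$ and $R_{-E}$ cancel. Therefore $K$ is compact-valued, holomorphic for $\operatorname{Im}E>0$, norm continuous up to the real axis, and tends to $0$ at infinity.

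By the maximum principle and $K(-\bar E)=K(E)^*$, it suffices to treat real $E\ge0$. On $[0,1]$ the operator $K(E)$ is self-adjoint and increasing, by the spectral theorem. By continuity from $E=+\infty$, it is thus enough to show that $1$ is not an eigenvalue of $\operatorname{Re}K(E)$ for any $E>1$.

Suppose $\operatorname{Re}K(E)\varphi=\varphi$ with $\varphi$ real. Put $f_1=2(\operatorname{Re}R_E)S\varphi$ and $f_2=2R_{-E}S\varphi$. These functions are even and bounded, $\varphi=S(f_1+f_2)$, and
$$(H-E)f_1=(H+E)f_2=2S^2(f_1+f_2). \tag{7}$$
By Eq. (6), there is a real $c$ such that
$$f_1=c\operatorname{Im}[(\xi+i)e^{i\xi x}]+o(1)\qquad(x\to+\infty).$$

System (7) is the linearization about the NLS soliton. Substitution verifies Kaup's solutions [10],
$$\big((\xi+iT)^2e^{i\xi x},\ S^2e^{i\xi x}\big),\qquad \big(S^2e^{\rho x},\ -(\rho-T)^2e^{\rho x}\big),\qquad \rho=\sqrt{1+E}>1 .$$
Their even parts span the two-dimensional space of even solutions, and the second is unbounded. So $(f_1,f_2)$ is a real multiple $c'$ of the real part of the first. Comparing the two asymptotic forms of $f_1$ gives $c'(\xi+i)=-ic$. Since $\xi>0$, the real part of this equation forces $c'=0$. Hence $\varphi=0$. ∎

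*Proof of Theorem 1.* Rescale $z$ so that $|D|=1$. This changes neither $m$ nor the sign of $N_r$.

*Step 1: a scalar equation.* Let $\mathbf D$ and $\mathbf N$ be the real $2\times2$ matrices of the maps $w\mapsto Dw$ and $w\mapsto2N\operatorname{Re}w$. The eigenvalue problem is
$$(\lambda+\mathbf DH+S^2\mathbf N)\mathbf w=0 .$$
The matrix $\mathbf N=\mathbf v_1\mathbf v_2^{\mathsf T}$ has rank one, with $\operatorname{tr}\mathbf N=2N_r$ and $\operatorname{tr}\mathbf D^{-1}\mathbf N=2m$.

Let $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. Then
$$\Lambda(h):=(\lambda+Dh)(\lambda+\bar Dh)=\lambda^2+2\gamma\lambda h+h^2$$
has no zero with $h\ge0$. Put $p=\mathbf v_2^{\mathsf T}\mathbf w$ and $r=S^2p$, so that $\mathbf w=-(\lambda+\mathbf DH)^{-1}\mathbf v_1r$. The problem is equivalent to
$$p=-G(H)S^2p,\qquad G(h)=\frac{2(N_r\lambda+mh)}{\Lambda(h)} . \tag{8}$$
An eigenfunction therefore gives $r\neq0$ with
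$$\|r/S\|^2+\langle G(H)r,r\rangle=0 . \tag{9}$$

*Step 2: $N_r>0$ and $m\ge0$.* For real $\lambda>0$ we have $G>0$, which contradicts Eq. (9). By conjugation we may otherwise take $\phi=\arg\lambda\in(0,\pi/2]$.

The angle $\theta(h)=\arg(N_r\lambda+mh)\in(0,\phi]$ is nonincreasing in $h$. Put $\theta_0=\theta(|\lambda|)$. The argument of $\Lambda/\lambda=\lambda+2\gamma h+h^2/\lambda$ lies in $[0,\phi]$ for $h\le|\lambda|$, and in $[-\phi,0]$ for $h\ge|\lambda|$. In these two cases $\arg G$ lies in $[\theta_0-2\phi,0]$ and $[-\phi,\theta_0]$, respectively.

Both intervals lie in $[\theta_0-\pi,\theta_0]$, so $\operatorname{Im}(e^{-i\theta_0}G)\le0$ for all $h\ge0$. Multiplying Eq. (9) by $e^{-i\theta_0}$ makes the imaginary part of its left side strictly negative, a contradiction. Steps 1 and 2 use only that $H$ is self-adjoint and nonnegative.

*Step 3: $N_r>0$ and $-2<m<0$, odd modes.* The operator $\mathcal L$ preserves parity. Write
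$$\mathbf DH+S^2\mathbf N=\mathbf DH'+S^2\mathbf N',\qquad H'=H+2mS^2,\qquad \mathbf N'=\mathbf N-2m\mathbf D .$$
On odd functions $H'\ge0$. The matrix $\mathbf N'$ is singular, because $2m$ is an eigenvalue of $\mathbf D^{-1}\mathbf N$. Moreover $\operatorname{tr}\mathbf N'=2N_r-4m\gamma>0$ and $\operatorname{tr}\mathbf D^{-1}\mathbf N'=-2m>0$. Steps 1 and 2, applied to $H'$ and $\mathbf N'$, exclude these modes.

*Step 4: $N_r>0$ and $-2<m<0$, even modes.* The measure
$$d\nu(t)=\frac{4\gamma}{\pi}\frac{t^2\,dt}{(t^2+D^2)(t^2+\bar D^2)},\qquad t>0,$$
is positive and has total mass one. Residues give, for $\operatorname{Re}y>0$,
$$\int_0^\infty\frac{d\nu(t)}{t^2+y^2}=\frac1{(y+D)(y+\bar D)} .$$
Taking $y=h/\lambda$ with $\operatorname{Re}\lambda>0$, we obtain
$$\frac h{\Lambda(h)}=\int_0^\infty\frac{h}{h^2+t^2\lambda^2}\,d\nu(t).$$
Averaging Lemma 1 over $t$ yields $4\operatorname{Re}\langle H\Lambda(H)^{-1}r,r\rangle\le\|r/S\|^2$. This extends by continuity to imaginary $\lambda\ne0$.

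Also $\operatorname{Re}(\lambda/\Lambda)\ge0$, since $\operatorname{Re}(\Lambda/\lambda)\ge0$. The real part of the left side of Eq. (9) is therefore at least $(1+m/2)\|r/S\|^2>0$, a contradiction.

*Step 5: the zero eigenvalue.* Assume Eq. (4), and let $\mathcal L(p+iq)=0$ with $p,q$ real. Dividing by $D$ gives
$$(H+2mS^2)p=0,\qquad Hq=-2\operatorname{Im}(N/D)S^2p .$$
If $m\ne0$, then $p=0$. If $m=0$, then $p$ is a multiple of $S$ and $\operatorname{Im}(N/D)\ne0$, so pairing the second equation with $S$ again gives $p=0$. The kernel is thus spanned by $iS$.

A solution of $\mathcal Lw=iS$ would satisfy $-N\int S^3\operatorname{Re}w\,dx=i$, which is impossible for $N_r\ne0$. So $0$ is simple. Since $\Gamma=\gamma>0$, Steps 2–5 prove stability.

*Step 6: instability.* For real $\lambda>0$, the operator $SG(H)S$ is compact, self-adjoint and continuous in $\lambda$. It tends to $0$ as $\lambda\to\infty$. As $\lambda\to0^+$, the function $G(h)$ tends boundedly to $2m/h$ on $h\ge1$, while $G(0)=2N_r/\lambda$.

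If $N_r<0$, the left side of Eq. (9) at $r=S^3$ tends to $-\infty$. If $m<-2$, take $r=S^3T=\frac14H(ST)$. The left side then tends to $(1+m/2)\|S^2T\|^2<0$. In either case the lowest eigenvalue of $SG(H)S$ equals $-1$ at some $\lambda>0$. This gives a nonzero solution of Eq. (8).

The remaining parameter values are limits of both stable and unstable ones, so they are marginal. ∎

### C. Self-focusing and self-defocusing nonlinear modes

Let $\beta_1>0$ and $b=0$. For the self-focusing potential of Refs. [6,7], Theorem 1 says that the soliton is stable exactly when
$$\beta_2>0\quad\text{and}\quad2\alpha_2^2+g|\alpha_2|\frac{\beta_2}{\beta_1}>a(a+1)\alpha_1 . \tag{10}$$
For the self-defocusing potential of Ref. [7], $N_r>0$ implies $m>0$. Stability therefore holds exactly when $\beta_2<0$.

For the even potential mapped numerically in Ref. [5], $g=\alpha_1=\beta_1=1$. The stable set is then exactly the open quadrant $\alpha_2<0<\beta_2$.

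The self-focusing soliton of Ref. [6] is never stable close to the $\mathcal{PT}$-symmetric limit.

**Corollary 1.** *Fix $\alpha_1$, $\beta_1$, $g>2\alpha_1$ and a bounded range of $\beta_2$. For all sufficiently small $\gamma>0$, the soliton is unstable for every $b$.*

*Proof.* At $\gamma=b=0$ we have $m=-g/\alpha_1<-2$. Step 6 remains valid there and gives an isolated positive eigenvalue. An unstable eigenvalue persists for small $\gamma$ and $|b|$, uniformly in $\beta_2$ by compactness. Since $b_*\le\gamma/2$, this covers $|b|\le b_*$. The range $|b|>b_*$ was covered in Sec. III A. ∎

## IV. Energy balance for perturbations of the exact soliton

Now let $b$ be arbitrary. Put
$$n=n_r+in_i=N/\gamma,\qquad \eta=2b/\gamma,\qquad\zeta=\eta-2ik .$$
The condition $|b|\le b_*$ reads $|\eta|\le1-k^2$. For $w=p+iq$, write $-\operatorname{Re}\langle\mathcal Lw,w\rangle=\gamma\mathcal Q(w)$. Then $\mathcal Q=Q+\mathcal N$, where
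$$Q(w)=\|Bw\|^2+\operatorname{Re}\big(\zeta\langle Bw,w\rangle\big)=\|w'+ikw\|^2+\int(1-k^2+\eta T-2S^2)|w|^2dx, \tag{11}$$
$$\mathcal N(w)=2\int S^2p\,(n_rp+n_iq)\,dx .$$

**Lemma 2.** *If $|b|<b_*$ and $\mathcal Q(w)>0$ for every nonzero $w\in\mathcal X\cap H^1$, the soliton is stable.*

*Proof.* An eigenvector of the complexification of $\Pi\mathcal L$ has two components $w_1,w_2\in\mathcal X$. They satisfy
$$\operatorname{Re}\lambda\,(\|w_1\|^2+\|w_2\|^2)=-\gamma[\mathcal Q(w_1)+\mathcal Q(w_2)]<0 .$$
The operator is sectorial, and its spectrum in $\operatorname{Re}\lambda>-\Gamma$ is discrete. This gives the spectral gap. ∎

### A. Exact asymmetry threshold

**Theorem 2.** *There is an absolute constant $C$ with the following property. If $N_r\ge C(\gamma+g^2/\gamma)$, the soliton is stable for $|b|<b_*$, marginal for $|b|=b_*$ and unstable for $|b|>b_*$.*

*Proof.* We claim that some $C$ satisfies
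$$Q(w)+C\|Sp\|^2\ge C^{-1}\|Sw\|^2\qquad\text{for all }w\in\mathcal X\cap H^1,\ \ |\eta|\le1-k^2 . \tag{12}$$
Otherwise there are $k_j,\eta_j,w_j$ with $\|Sw_j\|=1$ and $Q_j(w_j)+j\|Sp_j\|^2\le1/j$. By Eq. (11), $\|w_j'+ik_jw_j\|^2\le3$ and $\|Sp_j\|\to0$. In particular $|w_j(x)|\le\text{const}\,(1+|x|)^{1/2}$.

Along a subsequence, $(k_j,\eta_j)\to(k,\eta)$, and $w_j\to iq$ locally uniformly and weakly in $H^1_{\rm loc}$, with $q$ real. Dominated convergence and lower semicontinuity give
$$\|Sq\|=1,\qquad\int Sq\,dx=0,\qquad\int\big[q'^2+(1+\eta T)q^2\big]dx\le2 . \tag{13}$$
Since $H\ge1$ on $S^\perp$, every $f\in H^1$ satisfies
$$\|f'\|^2-2\|Sf\|^2\ge-\tfrac12|\langle f,S\rangle|^2 .$$
As $q'\in L^2$, we have $q=o(|x|^{1/2})$, so this inequality extends to $q$ by cutting off at large scales. Thus $\|q'\|^2\ge2$. Because $1+\eta T>0$, Eq. (13) forces $q=0$, a contradiction.

From Eq. (12),
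$$\mathcal Q(w)\ge C^{-1}\|Sw\|^2+(2n_r-C)\|Sp\|^2-2|n_i|\,\|Sp\|\,\|Sw\| .$$
This is positive for $w\neq0$ when $2n_r>C(1+n_i^2)$, which follows from the hypothesis because $n_i=-g/\gamma$. Lemma 2 gives stability for $|b|<b_*$. Section III A gives instability for $|b|>b_*$, and openness gives marginality at $|b|=b_*$. ∎

### B. A closed-form stability test

The constant in Theorem 2 is not explicit, so we also give a finite test. For $0<b\le b_*$ and $n_r>0$, define
$$\kappa_\pm=\sqrt{1-k^2\pm\eta},\qquad A=1+\frac{\kappa_++\kappa_-}2,\qquad\chi=\frac{\kappa_+-\kappa_-}2+ik,$$
$$\mu_0=A(A-1)-2,\qquad\mu_1=A(A+1)-2,\qquad s=|n|-n_r,\qquad\vartheta=\frac{s-\mu_0}{2A}.$$
Since $1\le A\le2$, we have $\vartheta\ge0$. The condition $\vartheta<1$ is equivalent to $\mu_1>s$. When it holds, put
$$c_1=\frac{(1-\vartheta)(A^2+3|\chi|^2)}{2|\zeta|^2}-\frac{3\vartheta}{4\mu_1},\qquad c_2=\frac32(1-\vartheta)(A+1)^2+\frac34(s-\vartheta\mu_1),$$
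$$c_3=\frac32\vartheta-3(1-\vartheta)(A+1)\frac\chi\zeta,\qquad c_4=c_2-\frac{3n_i^2}{8n_r}.$$
Finally, with the column vectors $\ell=(\operatorname{Re}c_3-\frac32,\,-\operatorname{Im}c_3)$ and $\ell'=(\operatorname{Im}c_3-\frac{3n_i}{4n_r},\,\operatorname{Re}c_3)$, let
$$M=\begin{pmatrix}c_1-\frac3{8n_r}&0\\0&c_1\end{pmatrix}-\frac{\ell\ell^{\mathsf T}}{4c_2}-\frac{\ell'\ell'^{\mathsf T}}{4c_4}. \tag{14}$$

**Theorem 3.** *Suppose that at some $b=b_0\in(0,b_*]$ we have $n_r>0$, $\vartheta<1$, $c_4>0$, and $M$ is positive definite. Then the soliton is stable whenever $|b|\le b_0$ and $|b|<b_*$. It remains stable if $N_r$ is increased at fixed $g$.*

*Proof.* We show that $\mathcal Q$ is positive on $\mathcal X\cap H^1$ at $b=b_0$.

*Step 1: factorization.* With $B_k=\partial_x+(A-1)T+\chi$, the Rosen-Morse factorization [11] reads
$$Q(w)=\|B_kw\|^2+\mu_0\|Sw\|^2 .$$
Put $w=S^{A-1}e^{-\chi x}f$ and $t=\tanh x$. Then
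$$\|B_kw\|^2=\int_{-1}^1\omega\,(1-t^2)|f_t|^2dt,\qquad\|Sw\|^2=\int_{-1}^1\omega|f|^2dt,\qquad\omega=(1-t)^{\kappa_+}(1+t)^{\kappa_-}.$$
This is the Jacobi form, with eigenvalues $j(j+2A-1)$, $j\ge0$. Expanding in Jacobi polynomials for $w\in C_c^\infty$ and using density, we see that the Hermitian form
$$F(w)=\|B_kw\|^2-2A\|Sw\|^2=Q(w)-\mu_1\|Sw\|^2$$
is nonnegative on the complex hyperplane $\int\omega f\,dt=0$.

Since $Q(S)=0$, we have $F(S)=-\frac43\mu_1<0$. A form that is nonnegative on a hyperplane has no two-dimensional negative definite subspace. So $F\ge0$ on the $F$-orthogonal complement of $S$. As in the Temple-Lehmann method, this yields
$$F(u)\ge-\frac3{4\mu_1}|F(u,S)|^2\qquad\text{for all }u\in H^1. \tag{15}$$

*Step 2: two moments.* Write $w\in\mathcal X$ as $w=cS+u$, with $c$ real and $\int Su\,dx=0$. Define
$$Y=\zeta\int STu\,dx,\qquad J=\int S^3u\,dx .$$
From $BS=0$ and $B^*S=2ST$ we get $Q(u,S)=Y$. Hence $Q(w)=Q(u)+2c\operatorname{Re}Y$, and Eq. (15) becomes
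$$2A\|Su\|^2\le\|B_ku\|^2+\frac3{4\mu_1}|Y-\mu_1J|^2 . \tag{16}$$
Integration by parts gives
$$\int SB_ku\,dx=AY/\zeta,\qquad \int STB_ku\,dx=\chi Y/\zeta-(A+1)J .$$
Bessel's inequality for the orthogonal pair $S$, $ST$ then yields
$$\|B_ku\|^2\ge\frac{A^2|Y|^2}{2|\zeta|^2}+\frac32\Big|\frac\chi\zeta Y-(A+1)J\Big|^2 . \tag{17}$$

*Step 3: the term $\mathcal N$.* Let $w_\perp=u-\frac34JS$, so that $\int S^3w_\perp\,dx=0$. Put $P=c+\frac34\operatorname{Re}J$. Pointwise, $2p(n_rp+n_iq)\ge-s(p^2+q^2)$. Therefore
$$\begin{aligned}\mathcal N(w)&=\tfrac83n_rP^2+2n_iP\operatorname{Im}J+\mathcal N(w_\perp)\\ &\ge\tfrac83n_rP^2+2n_iP\operatorname{Im}J-s\|Su\|^2+\tfrac34s|J|^2 .\end{aligned}$$

*Step 4: the finite form.* Add $Q(w)$ to this bound. The coefficient of $\|Su\|^2$ becomes $-2A\vartheta$. Apply Eq. (16), then Eq. (17), and minimize over $P$. The result is
$$\mathcal Q(w)\ge c_1|Y|^2+c_2|J|^2+\operatorname{Re}(c_3Y\bar J)-\frac32\operatorname{Re}J\operatorname{Re}Y-\frac{3(\operatorname{Re}Y+n_i\operatorname{Im}J)^2}{8n_r}. \tag{18}$$
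The coefficients of $(\operatorname{Re}J)^2$ and $(\operatorname{Im}J)^2$ are $c_2\ge c_4$ and $c_4>0$. Minimizing over $J$ leaves the form with matrix $M$ in $(\operatorname{Re}Y,\operatorname{Im}Y)$. So the right side of Eq. (18) is positive definite.

If $\mathcal Q(w)=0$, then $Y=J=P=0$ and Eq. (17) is an equality, so $B_ku=0$. Equation (16) gives $u=0$, and then $c=0$.

*Step 5: other parameter values.* The reflection $x\to-x$ preserves $\mathcal X$ and gives positivity at $b=-b_0$. The form $\mathcal Q$ is affine in $b$ and nondecreasing in $N_r$. Lemma 2 completes the proof. ∎

### C. Application to the self-focusing examples

References [6,7] take $a=0.1$ and $\alpha_1=\beta_1=1$, so $g=2.11$. Equation (3) gives $b_*=\sqrt5-2$ for $\alpha_2=-\frac12$, and $b_*=\sqrt2-1$ for $\alpha_2=-1$. The table lists rounded values of the closed formulas above, which involve only arithmetic and square roots.

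| $(\alpha_2,\beta_2,b_0)$ | $A$ | $\vartheta$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $M_{11},\ M_{12},\ M_{22}$ |
|---|---|---|---|---|---|---|---|
| $(-\frac12,\frac12,0.1)$ | 1.974 | 0.681 | 3.102 | 4.216 | $0.136-1.155i$ | 1.051 | 2.786, 0.082, 3.019 |
| $(-1,\frac12,0.4)$ | 1.740 | 0.579 | 0.564 | 4.516 | $0.565-2.033i$ | 2.934 | 0.136, 0.131, 0.308 |
| $(-\frac12,\frac32,\sqrt5-2)$ | 1.687 | 0.628 | 0.554 | 3.796 | $-0.505-1.473i$ | 2.741 | 0.143, 0.150, 0.388 |
| $(-1,\frac32,\sqrt2-1)$ | 1.644 | 0.481 | 0.689 | 5.074 | $0.152-2.628i$ | 4.547 | 0.232, 0.192, 0.348 |

In every row $M_{11}>0$ and $\det M>0.02$, so the test is passed with a margin well above the rounding error. Three consequences follow.

1. For $\alpha_2=-\frac12$ or $-1$ and every $\beta_2\ge\frac32$, the soliton is stable **if and only if** $|b|<b_*$.
2. Since $\gamma\mathcal Q$ is affine in $\gamma$, the first two rows give stability throughout the region $-1\le\alpha_2\le-\frac12$, $\beta_2\ge\frac12$, $|b|\le0.1$.
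3. All eight cases in Fig. 3 of Refs. [6,7] are decided on the whole line. Cases (a), (b), (c) and (f) are stable by the first two rows. Cases (d) and (e), with $b=0.4$ and $\alpha_2=-\frac12$, are unstable, with background growth rate $-\Gamma=0.38$. Cases (g) and (h), with $\alpha_2\ge0$, are unstable by Sec. III A.

This corrects the verdicts on (d) and (e) in Ref. [6], and on (d) and (f) in Ref. [7].

## V. Conclusion

For the even potential with spectral filtering, the soliton is stable exactly when $\operatorname{Re}N>0$ and $\operatorname{Re}(N/D)>-2$. For the asymmetric potential, $|b|<b_*$ is always necessary. It is also sufficient when the nonlinear loss is strong enough, and Theorem 3 makes this quantitative. Stable solitons attract all nearby beams exponentially, up to a constant phase.

We have not classified every parameter value with $0<|b|<b_*$ and weak nonlinear loss. There the test of Theorem 3 is only a sufficient condition.
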